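\documentclass[11pt]{article}
\usepackage{amssymb,amsmath}

\newcommand{\C}{\mathbb{C}}
\newcommand{\extd}{{\rm d}}
\newcommand{\eps}{\epsilon}
\newcommand{\tens}{\otimes}
\newcommand{\la}{\triangleright}
\newcommand{\id}{{\rm id}}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\Ad}{{\rm Ad}}
\newcommand{\ad}{{\rm ad}}
\newcommand{\cg}{\mathfrak{g}}
\newcommand{\cn}{\mathfrak{n}}
\newcommand{\CF}{\mathcal{F}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\sw}[1]{{}_{\scriptscriptstyle(#1)}}
\newenvironment{proof}{\goodbreak\noindent{\bf Proof\quad}}{\ $\square$\bigskip}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{propos}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{corol}[lemma]{Corollary}

\begin{document}

\begin{center}
{\LARGE CLASSICAL EXTERIOR ALGEBRAS AND THE\\[4pt] UNTWISTING OF QUANTUM GROUPS}\\[14pt]
Claude. Autonomous unpublished manuscript
\end{center}

\begin{quote}
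\noindent{\bf Abstract}
We prove a converse to the twisting construction of quantum differential calculi. If an $n$-dimensional bicovariant calculus on a compact quantum group has a bi-invariant Hermitian metric, then it has at least $\binom nk$ invariant $k$-forms. If the calculus is connected and equality holds in a single degree $2\le k\le n+1$, then the quantum group modulo its centre is a cocycle twist of a compact connected Lie group. No classical limit or quasitriangular structure is assumed. For arbitrary complex Hopf algebras of adjoint type, we classify the separating calculi with involutive braiding and a volume form of classical degree: all are twists of classical ones. As an application, the Planck scale Hopf algebra is the only noncommutative example in dimension 2.
\end{quote}

\section{Introduction}

Woronowicz \cite{Wor} attached an exterior algebra $\Lambda=\oplus_k\Lambda^k$ of invariant forms to every bicovariant differential calculus on a quantum group. A basic difficulty of the subject is that $\Lambda$ often has the wrong size. The 3-dimensional calculus on the group $S_3$ already gives dimensions $1,3,4,3,1$ \cite{Ma:rie}, and in general there need be no top degree. One would therefore like to know which quantum groups admit a calculus with the classical dimensions $\dim\Lambda^k=\binom nk$.

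Majid and Oeckl \cite{MO} found a general source of examples. They showed that calculi and their exterior algebras are carried along when the product of a Hopf algebra is twisted by a cocycle $\chi$. Every twist $\C[G]^\chi$ of a classical group thus inherits a de Rham complex of classical size. In the other direction, Hawkins \cite{Haw}, Beggs and Majid \cite{BM}, and Majid and Tao \cite{MT} found strong constraints on deformations of the de Rham complex. These are conditions at the Poisson level, and so presuppose a classical space which is being deformed.

In this paper we start from a quantum group with a calculus, and construct the classical group and the cocycle. The calculus cannot force the centre of the quantum group to be classical, since group algebras of many non-Abelian discrete groups have calculi of classical size. We show that in the presence of a metric this is the only exception. Our main result, Theorem~\ref{thm:compact}, says in particular that for a centreless compact quantum group with a connected Riemannian calculus of dimension $n\ge2$,
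\[ \dim\Lambda^2=\binom n2\quad\Longleftrightarrow\quad\Lambda^{n+1}=0\quad\Longleftrightarrow\quad (H,\Omega^1)\cong(\C[G],\Omega^1_{\rm dR})^\chi \]
for a compact connected Lie group $G$ and a unitary cocycle $\chi$. These conditions are also equivalent to the calculus having no inner, or `finite difference', quotient.

The proof has two independent parts. In Section~2 we show that the braiding of a Riemannian calculus has partial trace equal to the identity. This gives an exact recursion for the traces of the operators which build the antisymmetriser, and from it the comparison inequality
\[ k\dim\Lambda^k\ \ge\ (n-k+1)\dim\Lambda^{k-1}. \]
So the classical exterior algebra is the smallest possible, and we show that it is attained exactly when the braiding is involutive. The use of partial traces for unitary braidings is familiar from \cite{LPW,CL}.

Section~3 is purely algebraic and needs neither a metric nor compactness. It recovers $G$ and $\chi$ from an involutive braiding. The link between such braidings and cotriangular Hopf algebras goes back to Lyubashenko \cite{Lyu} and Gurevich \cite{Gur}. The idea of untwisting a cotriangular Hopf algebra by Deligne's theorem is due to Etingof and Gelaki \cite{EG}, and this is the closest earlier work. What is added here is that the calculus supplies the cotriangular structure, on the whole of the quantum group modulo its centre, and is untwisted along with it.

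Section~4 combines the two parts for compact quantum groups and for semisimple Hopf algebras. Section~5 characterises the Planck scale Hopf algebra of \cite{Ma:pla,MO} by its differential geometry.

We do not classify all calculi of classical size. The standard calculi on $GL_q(N)$ and the $4D_+$ calculus on $SU_q(2)$ have binomial dimensions for generic $q$ \cite{Sch}. Their braidings are neither unitary nor involutive, and they are not twists of classical calculi. So some hypothesis of our kind is necessary, and we leave the problem without one open.

\subsection*{Preliminaries}

We work over $\C$, and $H$ is a Hopf algebra with invertible antipode $S$. We write $\Delta h=h\sw1\tens h\sw2$, and $v\mapsto v\sw{-1}\tens v\sw0$ for left coactions. Crossed (Yetter--Drinfeld) modules have the braiding
\begin{equation}\label{braid}
\Psi(v\tens w)=v\sw{-1}\la w\tens v\sw0,\qquad \Psi^{-1}(v\tens w)=w\sw0\tens S^{-1}(w\sw{-1})\la v .
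\end{equation}
We regard $H$ as a crossed module by left multiplication and $\Ad(h)=h\sw1Sh\sw3\tens h\sw2$. Let $H_\ad$ be the smallest Hopf subalgebra stable under $S^{\pm1}$ with $\Ad(H)\subseteq H_\ad\tens H$. For an affine algebraic group, $\C[G]_\ad=\C[G/Z(G)]$, so $H_\ad$ describes the quantum group modulo its centre. It equals $\C$ exactly when $H$ is cocommutative. We say that $H$ has {\em adjoint type}, or is centreless, if $H=H_\ad$.

A {\em calculus} always means a bicovariant first order calculus of finite dimension $n$. By \cite{Wor} it is given by an $n$-dimensional crossed module quotient $V=\ker\eps/I$. We put $\pi(h)=[h-\eps(h)1]\in V$. Then $\Omega^1=V\tens H$ and $\extd h=\pi(h\sw1)\tens h\sw2$. The map $\pi:H\to V$ is a surjective comodule map, and
\begin{equation}\label{cocy}
\pi(hg)=h\la\pi(g)+\pi(h)\eps(g).
\end{equation}
We also use the crossed module $\tilde V=H/I$. The calculus is {\em inner} if the sequence $0\to V\to\tilde V\to\C\to0$ of crossed modules splits, i.e.\ if $\extd$ is the commutator with a bi-invariant 1-form. It is {\em connected} if $\ker\extd=\C1$. It is {\em separating} if the maps
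\[ \pi_0=\eps,\qquad \pi_k(h)=\pi(h\sw1)\tens\cdots\tens\pi(h\sw k)\quad(k\ge1) \]
have zero common kernel, i.e.\ if a function is determined by its Taylor coefficients at the identity. A separating calculus is connected, since $\pi_{k+1}=(\id\tens\pi_k)\extd$.

Let $\sigma_i$ be $-\Psi$ acting in positions $i,i+1$ of $V^{\tens k}$, and put
\[ T_k=\sum_{j=1}^k\sigma_j\sigma_{j+1}\cdots\sigma_{k-1},\qquad T'_k=\sum_{j=1}^k\sigma_{k-1}\cdots\sigma_{j+1}\sigma_j, \]
where the terms with $j=k$ are the identity. The Woronowicz antisymmetrisers obey $A_0=1$ and
\begin{equation}\label{anti}
A_k=T_k(A_{k-1}\tens\id)=(A_{k-1}\tens\id)T'_k .
\end{equation}
The invariant $k$-forms are $\Lambda^k=V^{\tens k}/\ker A_k$. We call the calculus {\em classical} if
\[ \Psi^2=\id\ \text{ on }V\tens V,\qquad \Lambda^n\ne0,\qquad\Lambda^{n+1}=0. \]
For example, let $G$ be an affine algebraic group and $\cn\subseteq\cg$ an $\Ad(G)$-stable subspace of its Lie algebra. Differentiation along $\cn$ gives a classical calculus $\Omega^1_\cn$ on $\C[G]$, with $V=\cn^*$ and the trivial action. By (\ref{cocy}), every calculus on $\C[G]$ with trivial action has this form. The de Rham calculus is the case $\cn=\cg$. We call $\cn$ {\em dense} if it lies in the Lie algebra of no proper algebraic subgroup. Then $G$ is connected and $[\cg,\cg]=[\cn,\cn]\subseteq\cn$ \cite[\S7]{Bor}.

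For a unital 2-cocycle $\chi:H\tens H\to\C$, the twist $H^\chi$ is the coalgebra $H$ with the product
\[ h\bullet g=\chi(h\sw1\tens g\sw1)\,h\sw2g\sw2\,\chi^{-1}(h\sw3\tens g\sw3). \]
We need three results of \cite[Theorem 2.7, Propositions 3.2 and 3.5]{MO}.
\begin{itemize}
\item[(T1)] There is a braided monoidal isomorphism $\CF^\chi$ from crossed $H$-modules to crossed $H^\chi$-modules. It leaves coactions unchanged, and its monoidal structure is $v\tens w\mapsto\chi(v\sw{-1}\tens w\sw{-1})v\sw0\tens w\sw0$.
\item[(T2)] Calculi on $H$ and on $H^\chi$ are in bijection. The map $\extd$ is unchanged and $V$ is replaced by $\CF^\chi(V)$.
\item[(T3)] There is an isomorphism of crossed modules $\alpha:\CF^\chi(H)\to H^\chi$ which fixes $1$ and preserves $\ker\eps$, and the twisted calculus has $\pi^\chi=\pi\alpha^{-1}$.
\end{itemize}

Finally, a {\em compact quantum group} means the Hopf $*$-algebra of its representative functions \cite{NT}. It is cosemisimple, and $S^2$ is diagonalisable with positive eigenvalues. A finite-dimensional crossed module over it is {\em unitary} if it has an inner product with
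\begin{equation}\label{unit}
\langle h\la v,w\rangle=\langle v,h^*\la w\rangle,\qquad (v\sw{-1})^*w\sw{-1}\langle v\sw0,w\sw0\rangle=\langle v,w\rangle1 .
\end{equation}
Unitary crossed modules are semisimple, by orthogonal complements. They are closed under tensor products, and under duals when $S^2=\id$. A calculus is {\em Riemannian} if $V$ is unitary. This says that $\Omega^1$ has a bi-invariant positive $H$-valued Hermitian metric, $\langle v\tens h,w\tens g\rangle=\langle v,w\rangle h^*g$, for which $\langle h\omega,\eta\rangle=\langle\omega,h^*\eta\rangle$.

\section{The size of the exterior algebra}

In this section we compute the partial trace of the braiding on $V\tens V$ and deduce the lower bound for $\Lambda$. Connectedness plays no role yet.

\subsection{Partial traces of the braiding}

\begin{lemma}\label{lem:trace}
Suppose that $S^2h$ and $h$ act equally on $V$ for every $h\in H$. Then there is an invertible operator $\kappa$ on $V$ such that
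\[ \kappa\pi=\pi S^2,\qquad(\Tr\tens\id)\Psi^{-1}=\kappa,\qquad(\id\tens\Tr)\Psi=\kappa^{-1},\qquad\Psi(\kappa\tens\id)=(\id\tens\kappa)\Psi . \]
In particular, $(\id\tens\Tr)\Psi=\id$ for every calculus on a Hopf algebra with $S^2=\id$.
\end{lemma}
\begin{proof}
Put $\kappa=(\Tr\tens\id)\Psi^{-1}$ and $u=(\id\tens\Tr)\Psi$. By (\ref{braid}) and the hypothesis,
\[ \kappa v=S(v\sw{-1})\la v\sw0,\qquad uv=v\sw{-1}\la v\sw0 . \]
Applying (\ref{cocy}) to the antipode axioms gives
\[ Sh\sw1\la\pi(h\sw2)=-\pi(Sh),\quad h\sw1\la\pi(Sh\sw2)=-\pi(h),\quad S^{-1}h\sw2\la\pi(h\sw1)=-\pi(S^{-1}h). \]
Since $\pi$ is a comodule map, the first identity used for $h$ and then for $Sh$ gives
\[ \kappa\pi(h)=(S^2h\sw3)(Sh\sw1)\la\pi(h\sw2)=-S^2h\sw2\la\pi(Sh\sw1)=\pi(S^2h). \]
Similarly, the hypothesis, the third identity, and the second identity for $S^{-2}h$ give
\[ u\pi(h)=(S^{-2}h\sw1)(S^{-1}h\sw3)\la\pi(h\sw2)=-S^{-2}h\sw1\la\pi(S^{-1}h\sw2)=\pi(S^{-2}h). \]
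As $\pi$ is surjective, $u=\kappa^{-1}$. Lastly, $\Ad\,S^2=(S^2\tens S^2)\Ad$, so the coaction on $\kappa v$ is $S^2v\sw{-1}\tens\kappa v\sw0$. This gives the last relation.
\end{proof}

\begin{propos}\label{prop:riem}
For a Riemannian calculus on any compact quantum group, $\Psi$ is unitary, $\pi S^2=\pi$ and $(\id\tens\Tr)\Psi=\id$.
\end{propos}
\begin{proof}
By (\ref{unit}),
\[ \langle\Psi(v\tens x),\Psi(w\tens y)\rangle=\langle x,(v\sw{-1})^*w\sw{-1}\la y\rangle\langle v\sw0,w\sw0\rangle=\langle v,w\rangle\langle x,y\rangle, \]
so $\Psi$ is unitary. Every finite-dimensional $*$-representation of $H$ factors through the canonical Kac quotient, a quotient Hopf algebra on which $S^2=\id$ \cite[Appendix]{Sol}. Hence Lemma~\ref{lem:trace} applies. The operator $\kappa$ is a quotient of $S^2$, so it is diagonalisable with positive eigenvalues $a_1,\dots,a_n$.

Since $\Tr\,\Psi^{-1}=\overline{\Tr\,\Psi}$, we have $\sum a_i=\sum a_i^{-1}$, and therefore $\sum a_i\ge n$. Also $(\Tr\tens\id)\Psi=\kappa^*$, so
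\[ n=\Tr\big(\Psi(\kappa\tens\id)\big)=\Tr\big((\id\tens\kappa)\Psi\big)=\Tr(\kappa\kappa^*)\ge\sum a_i^2 . \]
Together these give $\sum(a_i-1)^2\le0$. Thus $\kappa=\id$.
\end{proof}

\subsection{The lower bound and the case of equality}

\begin{theorem}\label{thm:bound}
Consider a calculus of dimension $n\ge2$ for which $(\id\tens\Tr)\Psi=\id$ and $\Psi$ is unitary for some inner product on $V$, for example a Riemannian calculus. Put $\lambda_k=\dim\Lambda^k$. Then
\[ k\lambda_k\ge(n-k+1)\lambda_{k-1},\qquad\lambda_k\ge\binom nk\qquad(k\ge1). \]
Moreover, the following are equivalent:
\begin{itemize}
\item[(a)] $\lambda_k=\binom nk$ for some $k$ with $2\le k\le n+1$;
\item[(b)] $\lambda_k=\binom nk$ for all $k$;
\item[(c)] $\Psi^2=\id$.
\end{itemize}
\end{theorem}
\begin{proof}
Let $L_k\subseteq V^{\tens k}$ be the image of $A_k$, of dimension $\lambda_k$. By (\ref{anti}),
\[ T_k(L_{k-1}\tens V)=L_k\subseteq L_{k-1}\tens V . \]
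So $T_k$ preserves both $L_k$ and $L_{k-1}\tens V$, and has the same trace $\tau_k$ on the two spaces. For $k\ge2$ let $P$ be a projection of $V^{\tens(k-1)}$ onto $L_{k-1}$. We have $T_k=\id+(T_{k-1}\tens\id)\sigma_{k-1}$, and the trace of $\sigma_{k-1}$ over the last factor is $-\id$. Hence
\begin{equation}\label{rec}
\tau_k=\Tr\big(T_k(P\tens\id)\big)=n\lambda_{k-1}-\Tr(T_{k-1}P)=n\lambda_{k-1}-\tau_{k-1},\qquad\tau_1=n .
\end{equation}
As $T_k$ is a sum of $k$ unitaries, $|\tau_k|\le k\lambda_k$. Therefore
\[ n\lambda_{k-1}=\tau_k+\tau_{k-1}\le k\lambda_k+(k-1)\lambda_{k-1}. \]
This is the first inequality. It says that $\lambda_k/\binom nk$ is nondecreasing for $0\le k\le n$, which gives the second.

Assume (a). If $k=n+1$, then $\Lambda$ is a finite-dimensional braided Hopf algebra with top degree $n$. Its top component consists of integrals, so is 1-dimensional \cite{Tak}, and (a) holds for $k=n$ as well. We may thus take $k\le n$. Monotonicity then gives $\lambda_2=\binom n2$, so that
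\[ \tau_2=n^2-n=2\lambda_2 . \]
The $\lambda_2$ eigenvalues of $T_2=\id-\Psi$ on its image have modulus at most 2, so all of them equal 2. The diagonalisable operator $\Psi$ thus has only the eigenvalues $\pm1$, which is (c).

Assume (c). The $\sigma_i$ then generate an action of the symmetric group, and $L_k$ is its space of invariants. So $T_k$ acts on $L_k$ as the scalar $k$, and $\tau_k=k\lambda_k$. Now (\ref{rec}) gives (b), which implies (a).
\end{proof}

In particular, a volume form for a Riemannian calculus has degree at least $n$, and $\dim\Lambda\ge2^n$. For later use we note that the argument in degree 2 needs only that $\Tr\,\Psi=n$ and that $\Psi$ is diagonalisable with eigenvalues of modulus 1.

\section{Untwisting of differential calculi}

We now return to an arbitrary Hopf algebra $H$ with a calculus. Let $K$ be the smallest Hopf subalgebra stable under $S^{\pm1}$ which contains the matrix coefficients of the comodule $V$. We first identify $K$ and check that our hypotheses are invariant under twisting.

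\begin{lemma}\label{lem:inv}
(a) If the calculus is separating then $K=H_\ad$.

(b) Twisting preserves the properties of being connected, separating, classical and inner. Also $(H^\chi)_\ad=(H_\ad)^\chi$.
\end{lemma}
\begin{proof}
(a) The comodule $V$ is a quotient of $(H,\Ad)$, so $K\subseteq H_\ad$. For the reverse inclusion, $\Delta$ intertwines $\Ad$ with its tensor square, because
\[ h\sw1(Sh\sw3)h\sw4Sh\sw6\tens h\sw2\tens h\sw5=h\sw1Sh\sw4\tens h\sw2\tens h\sw3 . \]
Thus each $\pi_k:H\to V^{\tens k}$ is a comodule map. By separation, every finite-dimensional subcomodule of $(H,\Ad)$ embeds in a finite sum of the $V^{\tens k}$. Its coefficients therefore lie in $K$.

(b) Connectedness is preserved by (T2), and classicality by (T1) and (T2). By (T3), the twisted calculus has $\CF^\chi(\tilde V)$ in place of $\tilde V$, with the same submodule $V$ and the same vector $[1]$. So innerness is preserved.

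Next, consider the crossed module maps
\[ j_k:H\to\tilde V^{\tens k},\qquad j_k(h)=h\la[1]^{\tens k}=[h\sw1]\tens\cdots\tens[h\sw k]. \]
Since $[h]=\eps(h)[1]+\pi(h)$, we have $\ker j_k=\bigcap_{i\le k}\ker\pi_i$. The monoidal structure in (T1) fixes tensor products of coinvariant vectors. So it turns $\CF^\chi(j_k)\alpha^{-1}$ into an $H^\chi$-module map sending $1$ to $[1]^{\tens k}$, which must be the $j_k$ of the twisted calculus. Hence separation is preserved.

Finally, by (T3) the two adjoint comodules are isomorphic and so have the same coefficients. The Hopf subalgebras of $H$ and of $H^\chi$ stable under $S^{\pm1}$ are the same subspaces, and the last claim follows.
\end{proof}

An involutive braiding on $V$ does not make $H$ cotriangular. It does, however, make $K$ cotriangular, in the following form.

\begin{lemma}\label{lem:sym}
Suppose that $\Psi^2=\id$ on $V\tens V$. Then every finite-dimensional $K$-comodule has a $K$-action making it a crossed $K$-module, in such a way that comodule maps are $K$-linear and tensor products are respected. The resulting braiding is symmetric. On $V$ the action is the restriction of the given one.
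\end{lemma}
\begin{proof}
Let $\CE$ be the class of crossed $H$-modules obtained from $V$ and $\C$ by finite sums, tensor products, and left and right duals. For fixed $U$, the condition $\Psi_{W,U}\Psi_{U,W}=\id$ on $W$ is stable under these operations, and the condition is symmetric in $U,W$. So it holds for all $U,W\in\CE$. In particular the left and right duals of $V$ are isomorphic. The coefficients of objects of $\CE$ span $K$, and hence every finite-dimensional $K$-comodule is a subquotient of an object of $\CE$.

Take $U\in\CE$, $u\in U$ and $\phi\in U^*$, and consider the coefficient $a=u\sw{-1}\phi(u\sw0)$. Apply $\id\tens\phi$ to the equality $\Psi_{U,W}(u\tens w)=\Psi_{W,U}^{-1}(u\tens w)$. By (\ref{braid}) this gives
\[ a\la w=\phi\big(S^{-1}(w\sw{-1})\la u\big)\,w\sw0\qquad(w\in W\in\CE). \]
So for each $a\in K$ there is a linear functional $r_a$ on $K$, independent of $W$, such that
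\begin{equation}\label{ra}
a\la w=r_a(w\sw{-1})w\sw0 .
\end{equation}
It is unique because the coefficients span $K$.

We use (\ref{ra}) to define the action on every $K$-comodule. All comodule maps then commute with it. The crossed module axioms, compatibility with tensor products and symmetry of the braiding hold on $\CE$, so they pass to subquotients.
\end{proof}

\begin{propos}\label{prop:untwist}
Suppose that the calculus is classical. Then $K\cong\C[G]^\chi$ for an algebraic subgroup $G\subseteq GL_n$ and a cocycle $\chi$. The restriction of the calculus to $K$ is the twist of $\Omega^1_\cn$ for an $\Ad(G)$-stable subspace $\cn\subseteq\cg$. If the calculus is connected then $\cn$ is dense, and so $G$ is connected.
\end{propos}
\begin{proof}
By Lemma~\ref{lem:sym}, the finite-dimensional $K$-comodules form a symmetric tensor category generated by $V$. The exterior powers of $V$ in this category are the $\Lambda^k$, so the $(n+1)$-st is zero. The property of having a vanishing exterior power passes to sums, duals and subquotients. It passes to tensor products by the decomposition $\Lambda^k(X\tens Y)=\oplus_{|\mu|=k}S_\mu X\tens S_{\mu'}Y$ into Schur functors. So every object has this property.

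Deligne's theorem \cite[7.1 and 6.20]{Del} states that a finitely generated symmetric tensor category over $\C$ with this property is symmetrically equivalent to the category of finite-dimensional $\C[G]$-comodules, for an affine algebraic group $G$. Let $V_0$ correspond to $V$. It is a faithful representation because it generates the category. It has dimension $n$ because $\Lambda^nV_0\ne0=\Lambda^{n+1}V_0$.

The forgetful functor on $K$-comodules is now a fibre functor on $\C[G]$-comodules which preserves the dimension of $V_0$. By Lemma~\ref{lem:fibre}, we have $K\cong\C[G]^\chi$, and the equivalence becomes the monoidal functor on comodules underlying $\CF^\chi$.

The action on a crossed module $W$ is determined by the maps $\Psi_{X,W}$ as $X$ runs over the comodules. Both the equivalence and $\CF^\chi$ preserve braidings, and the trivial action of $\C[G]$ gives the usual flip. Hence the crossed modules of Lemma~\ref{lem:sym} are the images under $\CF^\chi$ of comodules with trivial action.

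The restricted calculus is given by $\pi:K\to\pi(K)$, and $\pi(K)$ is a $K$-subcomodule of $V$. By (T2) and the last paragraph, it is the twist of a calculus on $\C[G]$ with trivial action, that is, of some $\Omega^1_\cn$.

Let $N$ be the smallest algebraic subgroup of $G$ whose Lie algebra contains $\cn$. It is normal, so $G/N$ is affine. Since $\extd$ vanishes on $\C[G/N]$, connectedness of the calculus forces $N=G$.
\end{proof}

\begin{theorem}\label{thm:alg}
Let $H$ be a Hopf algebra with a separating classical calculus. Then
\[ (H_\ad,\Omega^1|_{H_\ad})\cong(\C[G],\Omega^1_\cn)^\chi \]
for a connected algebraic group $G\subseteq GL_n$, a dense ideal $\cn\subseteq\cg$ and a cocycle $\chi$.

The Hopf algebras of adjoint type with a separating classical calculus are exactly the twists $(\C[G],\Omega^1_\cn)^\chi$ in which $G$ is connected with trivial centre and $\cn$ is a dense ideal.
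\end{theorem}
\begin{proof}
The first statement is Proposition~\ref{prop:untwist} together with Lemma~\ref{lem:inv}(a). By Lemma~\ref{lem:inv}(b), $\C[G]^\chi$ has adjoint type if and only if $Z(G)$ is trivial.

Conversely, let $\cn$ be a dense ideal. A regular function killed by all the $\pi_k$ of $\Omega^1_\cn$ has zero Taylor series on the connected Lie subgroup with Lie algebra $\cn$. It therefore vanishes on that subgroup, which is Zariski dense. So $\Omega^1_\cn$ is separating and classical, and by Lemma~\ref{lem:inv}(b) so are its twists.
\end{proof}

One cannot replace $H_\ad$ by $H$. Let $\Gamma$ be a group of affine isometries of $\C^n$ such that the orbit of $0$ is free and spans $\C^n$. Then $\pi(\gamma)=\gamma(0)$ defines a connected Riemannian calculus on the group algebra $\C\Gamma$, and its braiding is the flip. For non-Abelian $\Gamma$, the algebra $\C\Gamma$ is not a twist of a commutative Hopf algebra, since twisting leaves a cocommutative Hopf algebra unchanged.

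\section{Compact and finite quantum groups}

To combine Sections~2 and~3 we first show that, in the cases at hand, connectedness already implies separation.

\begin{lemma}\label{lem:sep}
Let $H$ be cosemisimple, with a connected calculus such that $\pi S^2=\pi$. Then $S^2=\id$ and the calculus is separating.
\end{lemma}
\begin{proof}
Let $x=(x_{ij})$ and $y=(y_{ij})$ be the coefficient matrices of two simple comodules, with $\Delta x_{ij}=\sum_k x_{ik}\tens x_{kj}$ and likewise for $y$. Identifying $V$ with $V\tens1\subseteq\Omega^1$, we have in matrix notation
\[ \extd x=\pi(x)\,x,\qquad\extd(Sx)=-(Sx)\,\pi(x). \]
If a scalar matrix $B$ satisfies $\pi(x)B=B\pi(y)$, then $\extd\big((Sx)By\big)=0$. By connectedness $(Sx)By$ is a scalar matrix, and applying $\eps$ shows that it is $B$. Thus
\begin{equation}\label{full}
\pi(x)B=B\pi(y)\quad\Longrightarrow\quad xB=By .
\end{equation}
In a cosemisimple Hopf algebra a simple comodule is isomorphic to its double dual, so $S^2x=FxF^{-1}$ for a scalar matrix $F$. The hypothesis says that $F$ commutes with $\pi(x)$. By (\ref{full}) and Schur's lemma $F$ is a multiple of the identity, so $S^2=\id$.

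Let $U\subseteq H^*$ be the convolution algebra generated by the $\phi\pi$ with $\phi\in V^*$. Its annihilator is the $\Ad$-subcomodule $J=\bigcap_k\ker\pi_k$. We must show that $J=0$.

Let $U_x\subseteq M_m(\C)$ be the image of $U$ under evaluation on the $m\times m$ matrix $x$. It consists of the matrices which, as functionals on the span of the $x_{ij}$, vanish on the intersection of that span with $J$. Since $J$ is $\Ad$-stable, $U_x$ is stable under the coaction $B\mapsto xB(Sx)$. This coaction is multiplicative, and it preserves the trace because $S^2=\id$. The Jacobson radical $R$ of $U_x$ is the kernel of the form $\Tr(BB')$, so it is a subcomodule.

For $B\in R$ and $\xi\in\C^m$ we have $xB\xi=(xB\,Sx)\,x\xi$. Hence $R\,\C^m$ is a subcomodule of the simple comodule $\C^m$. It is proper because $R$ is nilpotent, so $R=0$.

Each simple comodule is therefore a semisimple $U$-module. By (\ref{full}) these modules are simple and pairwise non-isomorphic. By the density theorem, $U$ maps onto the dual of any finite sum of simple subcoalgebras. Thus $J=0$.
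\end{proof}

The next result says that any failure of involutivity comes from finite differences.

\begin{propos}\label{prop:inner}
Consider a Riemannian calculus on a compact quantum group with $S^2=\id$. If $\Psi^2\ne\id$ on $V\tens V$, then the calculus has a nonzero inner quotient.
\end{propos}
\begin{proof}
Since $V$ is semisimple, it has a simple summand $W$ with $\Psi_{V,W}\Psi_{W,V}\ne\id$. Projection onto $W$ defines a quotient calculus, with extension $0\to W\to\tilde W\to\C\to0$. The double braiding is trivial on $\C\tens V$, so $\Psi_{V,\tilde W}\Psi_{\tilde W,V}-\id$ maps $\tilde W\tens V$ into $W\tens V$. By duality we obtain a crossed module map
\[ f:\tilde W\to W\tens V\tens V^* \]
which is nonzero, and hence injective, on $W$. The target is unitary and so semisimple. There is therefore a crossed module map $r$ from it to $W$ with $rf|_W=\id$. Then $rf$ splits the extension.
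\end{proof}

For a compact Lie group $G$, we write $\C[G]$ for its representative functions. These are the regular functions on its complexification.

\begin{theorem}\label{thm:compact}
Let $H$ be a compact quantum group with a connected Riemannian calculus of dimension $n\ge2$. Then $S^2=\id$ and $\dim\Lambda^k\ge\binom nk$ for all $k$. The following are equivalent:
\begin{itemize}
\item[(a)] $\dim\Lambda^k=\binom nk$ for some $k$ with $2\le k\le n+1$;
\item[(b)] $\dim\Lambda^k=\binom nk$ for all $k$;
\item[(c)] $\Psi^2=\id$ on $V\tens V$.
\end{itemize}
When they hold, $H_\ad\cong\C[G]^\chi$ as Hopf $*$-algebras, for a compact connected Lie group $G\subseteq U(n)$ and a unitary cocycle $\chi$. If $H$ has adjoint type, they are also equivalent to each of:
\begin{itemize}
\item[(d)] the calculus has no nonzero inner quotient;
\item[(e)] $(H,\Omega^1)$ is the twist, by a unitary cocycle, of a compact connected Lie group with its de Rham calculus.
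\end{itemize}
Conversely, every twist as in (e) has a connected Riemannian calculus satisfying (a)--(d).
\end{theorem}
\begin{proof}
By Proposition~\ref{prop:riem} and Lemma~\ref{lem:sep}, $S^2=\id$ and the calculus is separating. Theorem~\ref{thm:bound} gives the bound and the equivalence of (a)--(c).

Suppose these hold. The calculus is then classical, and $K=H_\ad$ is a Hopf $*$-subalgebra. Every finite-dimensional $K$-comodule is a summand of a sum of tensor products of the unitary crossed modules $V$ and $V^*$. So the symmetry of Lemma~\ref{lem:sym} is unitary.

We may therefore use the Doplicher--Roberts theorem \cite{DR,Mug} in place of Deligne's in the proof of Proposition~\ref{prop:untwist}. It states that a rigid symmetric $C^*$-tensor category with simple unit, in which every object has a vanishing exterior power, is unitarily and symmetrically equivalent to the representation category of a compact group $G$. Here $G\subseteq U(n)$. The resulting fibre functor is unitary, and it preserves dimensions by Lemma~\ref{lem:fibre}. Such a functor is given by a unitary cocycle \cite[Chapter 3]{NT}. The remainder of that proof is unchanged. It shows that $G$ is connected and that the restricted calculus is the twist of $\Omega^1_\cn$, for a dense ideal $\cn$ of the complexified Lie algebra $\cg$.

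If $H$ has adjoint type, then $G$ has trivial centre by Lemma~\ref{lem:inv}(b). So $\cg=[\cg,\cg]\subseteq\cn$, which gives (e). That (d) implies (c) is Proposition~\ref{prop:inner}.

It remains to prove the last sentence, which includes the implication from (e) to (d). The de Rham calculus is connected and classical. A quotient of it has trivial action, so can be inner only if $\pi=0$. These properties survive twisting, by (T2) and Lemma~\ref{lem:inv}(b). An $\Ad(G)$-invariant inner product makes the de Rham calculus Riemannian. Finally, by (\ref{braid}), an action on a unitary comodule $V$ is a $*$-representation exactly when $\Psi_{X,V}$ is unitary for all unitary comodules $X$. This condition is preserved by the unitary monoidal equivalence defined by $\chi$.
\end{proof}

For finite quantum groups no $*$-structure or metric has to be assumed.

\begin{corol}
Let $H$ be a finite-dimensional semisimple Hopf algebra. Every calculus of dimension $n$ on $H$ has $\dim\Lambda^2\ge\binom n2$. If equality holds for a connected calculus, then $H$ is a group algebra.
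\end{corol}
\begin{proof}
By \cite{LR}, $H$ is cosemisimple and $S^2=\id$. By \cite{EG:exp}, the double braiding of crossed $H$-modules has finite order. Lemma~\ref{lem:trace} and the remark after Theorem~\ref{thm:bound} give the bound, and show that equality forces $\Psi^2=\id$. In that case the calculus is classical by (\ref{rec}), whose proof did not use unitarity. If it is also connected, Lemma~\ref{lem:sep} and Theorem~\ref{thm:alg} give $H_\ad\cong\C[G]^\chi$ with $G$ both finite and connected. So $H_\ad=\C$. Thus $H$ is cocommutative, and hence a group algebra.
\end{proof}

\section{Uniqueness of the Planck scale Hopf algebra}

We end with a noncompact application. Let $B_+$ be the complex $ax+b$ group. In the algebraic form used in \cite{MO}, the Planck scale Hopf algebra $P_a$ has generators $g^{\pm1},p$ with
\[ [p,g]=a(1-g)g,\qquad\Delta g=g\tens g,\qquad\Delta p=p\tens g+1\tens p . \]
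Here $a=\imath\hbar/\mathsf{G}$, and $P_0=\C[B_+]$. All the $P_a$ with $a\ne0$ are isomorphic, by rescaling $p$.

\begin{corol}
A Hopf algebra of adjoint type has a separating classical calculus of dimension 2 if and only if it is isomorphic to $\C[B_+]$ or to the Planck scale Hopf algebra.
\end{corol}
\begin{proof}
Each $P_a$ is a twist of $\C[B_+]$ \cite[Proposition 4.1]{MO}, and $B_+$ is connected with trivial centre. So $P_a$ has adjoint type and has such a calculus, by Theorem~\ref{thm:alg}.

Conversely, that theorem gives $H\cong\C[G]^\chi$, with $G$ connected and centreless and with a dense ideal $\cn$ of dimension 2. The group $G$ acts faithfully on $\cn$ by Lemma~\ref{lem:inv}(a). If $\cn$ were Abelian then $G$ would be Abelian, hence trivial, which is impossible. So $\cn$ is the non-Abelian 2-dimensional Lie algebra, whose automorphism group is $B_+$. Since $\dim G\ge2$, we get $G=B_+$.

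Now let $\chi$ be any cocycle on $\C[B_+]$. Powers of $g$ multiply as before. Expanding the twisted product shows that both $p\bullet g$ and $g\bullet p$ equal $\chi^{-1}(g\tens g)\,pg$ modulo the span of $g$ and $g^2$. Their difference has zero counit, so
\[ p\bullet g-g\bullet p=a(g-g^2) \]
for some $a\in\C$. This gives a Hopf algebra map $P_a\to\C[B_+]^\chi$. The monomials $p^mg^r$ span $P_a$. Each maps to a nonzero multiple of $p^mg^r$ plus terms of lower degree in $p$, so the map is bijective.
\end{proof}

\appendix
\section{Fibre functors of classical dimension}

For completeness we prove the lemma used in Section~3. The passage from a dimension-preserving functor to a cocycle is as in \cite{EG}.

\begin{lemma}\label{lem:fibre}
Let $V_0$ be a faithful representation of an affine algebraic group $G$. Let $F$ be an exact faithful linear monoidal functor from finite-dimensional $\C[G]$-comodules to finite-dimensional vector spaces, with $\dim F(V_0)=\dim V_0$. Then $F$ preserves all dimensions. Moreover, there is a cocycle $\chi$ such that $F$ is monoidally isomorphic to the twisting functor followed by the forgetful functor on $\C[G]^\chi$-comodules. In particular, the Hopf algebra reconstructed from $F$ is $\C[G]^\chi$.
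\end{lemma}
\begin{proof}
Let $\dim X=m$. By Schur--Weyl duality, $X^{\tens k}$ is a direct sum of Schur functors of $X$, each of dimension at most $(k+1)^{m^2}$. So it has at least $m^k/(k+1)^{m^2}$ nonzero summands, and $F$ kills none of them. Taking $k$-th roots and letting $k\to\infty$ gives $\dim F(X)\ge\dim X$.

The function $\dim F(X)-\dim X$ is thus nonnegative, and it is additive on exact sequences. It vanishes on sums of tensor products of $V_0$ and $V_0^*$. Every representation is a subquotient of such a sum, so the function is zero.

The exact contravariant functor $X\mapsto F(X^*)$ is represented by an injective comodule $E$, possibly of infinite dimension. Each simple comodule $X$ occurs in the socle of $E$ with multiplicity $\dim X$. An injective comodule is determined by its socle, so $E$ is the regular comodule. Hence $F$ is isomorphic, as a linear functor, to the forgetful functor.

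Under this isomorphism, chosen to respect the unit object, the monoidal structure of $F$ becomes a natural automorphism of the vector spaces $X\tens Y$. Any such automorphism is given by a convolution-invertible form on $\C[G]\tens\C[G]$. The associativity and unit axioms say that it is the monoidal structure in (T1) for a unital cocycle $\chi$. The last assertion is Tannaka--Krein reconstruction.
\end{proof}

\end{document}
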